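\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{\bf Backward Uniqueness in Cones for Parabolic Equations with Scale-Critical Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Li and \v{S}ver\'ak asked whether backward uniqueness for the heat operator in cones, with no boundary condition, persists for a drift in $L^{n+2}$ and a potential in $L^{(n+2)/2}$. We show that it does in every domain containing a circular cone of opening $99^\circ$, and that this pair of exponents cannot be lowered. The uniqueness theorem is proved for stochastic parabolic equations, with the noise coefficient also in the critical class. The main tool is an $L^p$ Carleman-type estimate for adapted processes.
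\end{abstract}

\bigskip
\noindent{\bf 2020 Mathematics Subject Classification}. Primary: 35B60; Secondary: 35A02, 35K10, 60H15.

\bigskip
\noindent{\bf Key Words}. Backward uniqueness, unique continuation, stochastic parabolic equations, Carleman-type estimate, critical coefficients.

\section{Introduction and main results}

Let $T>0$ and $n\ge1$, let $G\subset\R^n$ be a connected open set, and write $Q=(0,T)\times G$. For $0<\vartheta\le\pi$, the circular cone of opening $\vartheta$ is
\[
\Gamma_\vartheta=\{x\in\R^n\mid x_1>|x|\cos(\vartheta/2)\}.
\]
Fix a complete probability space $(\Omega,\cF,P)$ carrying a one-dimensional Brownian motion $w$, and let $\{\cF_t\}_{t\ge0}$ be its augmented natural filtration. A subscript $\cF$ on a function space means that its elements are adapted.

We study the equation
\begin{equation}\label{eq}
dz-\Delta z\,dt=[\ip{a}{\nabla z}+bz]\,dt+cz\,dw(t)\qquad\text{in }Q.
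\end{equation}
The coefficients are progressively measurable and satisfy
\begin{equation}\label{maj}
|a|+|b|^{1/2}+|c|\le V_0(t,x)+V_1,
\end{equation}
where $V_0\ge0$ is a deterministic function and $V_1\ge0$ is a constant. A solution is a process
\[
z\in L^2_\cF(\Omega;C([0,T];L^2_{loc}(G)))\cap L^2_\cF(0,T;H^1_{loc}(G))
\]
which satisfies (\ref{eq}) when tested against $C_0^\infty(G)$. Nothing is prescribed on $\partial G$.

Our principal result is the following.

\begin{theorem}\label{t1}
Assume that $V_0\in L^{n+2}(Q)$ and that $G$ contains a translate of $\Gamma_\vartheta$ with $\vartheta>2\arccos(0.65)\approx98.92^\circ$. Let $z$ be a solution of (\ref{eq}) such that $\E\int_Qe^{-K|x|^2}z^2\,dxdt<\infty$ for some $K>0$. If $z(T)=0$ in $G$ almost surely, then $z=0$ in $Q$ almost surely.
\end{theorem}

In particular, the theorem applies to bounded solutions of the deterministic equation $z_t-\Delta z=\ip{a}{\nabla z}+bz$ with
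\[
|a|\in L^{n+2}(Q)+L^\infty(Q),\qquad b\in L^{(n+2)/2}(Q)+L^\infty(Q).
\]
The norm of $V_0$ in $L^{n+2}$ is invariant under parabolic dilations. With any smaller exponent the conclusion fails, even in the whole space.

\begin{theorem}\label{t2}
Let $2\le q<n+2$, $G=\R^n$ and $c=0$. There are deterministic coefficients $a\in L^q(Q;\R^n)$ and $b\in L^{q/2}(Q;\R)$ for which (\ref{eq}) has a bounded deterministic solution with $z(0)>0$ and $z(T)=0$.
\end{theorem}

On the way to Theorem \ref{t1} we obtain unique continuation in the same class.

\begin{theorem}\label{t3}
Assume that $V_0\in L^{n+2}((0,T)\times G')$ for every $G'\Subset G$. If a solution of (\ref{eq}) vanishes almost surely in $(0,T)\times G_0$ for a nonempty open set $G_0\subset G$, then it vanishes almost surely in $Q$.
\end{theorem}

For deterministic equations with bounded coefficients, backward uniqueness without boundary conditions was proved by Escauriaza, Seregin and \v{S}ver\'ak outside a ball \cite{ESS1} and in a half-space \cite{ESS2}. It is an essential step in their regularity theorem for the Navier--Stokes equations \cite{ESS3}. In control terms, it says that no nonzero state can be steered to zero from the boundary. An example of Escauriaza, reproduced in \cite{LS}, shows that the property fails in cones of opening less than $90^\circ$. Li and \v{S}ver\'ak \cite{LS} proved it for openings above $2\arccos(1/\sqrt3)\approx109.5^\circ$. Wu and Wang \cite{WW} lowered this to about $98.99^\circ$, and R\"uland \cite{R} to about $95^\circ$ in the plane. All these results assume bounded coefficients.

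In the introduction of \cite{LS}, Li and \v{S}ver\'ak pose the problem of finding optimal assumptions on the coefficients. They ask specifically whether their theorem holds for a drift in $L^{n+2}$ and a potential in $L^{(n+2)/2}$. Theorem \ref{t1} answers this question affirmatively for all their cones, and for those of \cite{WW}. We know of no earlier answer, even for a half-space. The separate problem of finding the smallest opening is not treated here.

For deterministic parabolic equations, unique continuation with unbounded coefficients has been studied in \cite{So,Es,EV} and, with scale-invariant drifts, by Koch and Tataru \cite{KT3}. For stochastic equations, Zhang \cite{Z} proved unique continuation with a variable principal part, locally bounded $a$ and $b$, and $c$ locally Lipschitz in $x$. Carleman estimates in $L^2$ which allow a merely bounded $c$ are due to Liu \cite{Liu}. The stochastic backward uniqueness theorems of \cite{BN,Lu,BR} concern solutions of well-posed boundary value problems.

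We start from the method of \cite{Z}: one applies It\^o's formula to a weighted energy, and one localizes only by operations which keep the solution adapted. Critical coefficients require $L^p$ estimates, which come from a parametrix. Here a difficulty appears. The weight makes the low frequencies unstable, so the parametrix integrates them from the future and is not adapted. We restore adaptedness by a conditional expectation, at the price of an extra martingale. This martingale has only unstable frequencies, and on those frequencies the It\^o correction in the weighted identity has the favorable sign.

Several other ingredients are borrowed. The restriction theorem was used for linear weights by Kenig, Ruiz and Sogge \cite{KRS}. Joining local $L^p$ estimates by an $L^2$ Carleman estimate follows Koch and Tataru \cite{KT1,KT3}. The drift is handled by Wolff's device \cite{W} of adding to the weight a linear function which depends on the solution. Such a function would spoil a global weight near the boundary of the cone. We therefore use it only on ellipsoids fitted to the weight, where it shows that the weighted solution cannot concentrate at the center. A maximum principle argument then takes the place of the global Carleman estimate.

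Section \ref{s2} contains the Carleman-type estimate. Section \ref{s3} gives the local estimate and the proof of Theorem \ref{t3}. Theorems \ref{t1} and \ref{t2} are proved in Sections \ref{s4} and \ref{s5}.

\section{$L^p$ Carleman-type estimate for stochastic parabolic operators}\label{s2}

We write $y=(t,x)$ and $B_r=\{y\in\R^{1+n}\mid|y|<r\}$. The operators $\nabla$, $D^2$ and $\Delta$ act in $x$, and $\cJ u=(u,\nabla u)$. Put
\[
p=\frac{2(n+2)}n,\qquad\text{so that}\qquad\frac1{p'}-\frac12=\frac12-\frac1p=\frac1{n+2}.
\]
We translate and dilate time freely, together with $w$ and the filtration. This preserves the martingale representation property. In this section time runs over a compact interval $I=[t_-,t_+]$. For a set $E$ in space-time let
\[
\|u\|_{q,E}=\Big(\int_E(\E|u(y)|^2)^{q/2}dy\Big)^{1/q},
\]
and omit $E$ when it is $I\times\R^n$. The norm of $L^2(\Omega\times\R^n)$ is $|\cdot|_0$. The letters $C$ and $c_0$ denote positive constants whose values may vary.

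An adapted drift term is called regular if it belongs to $L^1(I;L^2(\Omega;H^m(\R^n)))$ for all $m$. For a diffusion term we require $L^2$ in time. An It\^o process is regular if both its terms are regular and its initial value lies in every $L^2(\Omega;H^m(\R^n))$.

We recall the Tomas--Stein restriction theorem in the form obtained by integrating over the radius of the sphere. For $n=1$ it is elementary.

\begin{lemma}[{\cite[Chapter IX]{St}}]\label{TS}
Let $p_0=2(n+1)/(n-1)$, with $p_0=\infty$ if $n=1$. For every bounded Borel function $\chi$,
\[
\|\chi(-\Delta)\|_{L^{p_0'}(\R^n)\to L^{p_0}(\R^n)}\le C\int_0^\infty|\chi(s)|\,s^{-1/(n+1)}ds.
\]
\end{lemma}

Conjugating $\partial_t-\Delta$ by the exponential of an affine function gives $\partial_t-L$, where $L=\Delta-2\ip{k}{\nabla}+\beta$. Suppose that $0<\beta\le\beta_0$. Let $\Pi$ be the Fourier projection onto $\{|\xi|^2<\beta\}$, and set
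\[
U(t)=e^{tL}(1-\Pi)\quad(t>0),\qquad U(t)=-e^{tL}\Pi\quad(t<0).
\]
For regular $F$ and $H$ define the adapted process
\[
\cK(F,H)(t)=\E\Big[\int_IU(t-s)F(s)\,ds\,\Big|\,\cF_t\Big]+\int_{t_-}^tU(t-s)H(s)\,dw(s).
\]

\begin{lemma}\label{lin}
Let $F_1,F_2,H$ be regular, $F=F_1+F_2$, $v=\cK(F,H)$, and
\[
N=\|F_1\|_{p'}+\int_I|F_2(t)|_0\,dt+\|H\|_2.
\]
The following statements hold with $C=C(n,\beta_0)$.

{\rm(i)} The process $v$ is regular, and $dv=(Lv+F)dt+(H-\gamma)dw$ with $\Pi\gamma=\gamma$. If $F_2=0$, then $\|\gamma\|_2\le CN$.

{\rm(ii)} One has $\|v\|_p\le CN$. If $E\subset I'\times\R^n$ is measurable and $I'\subset I$ is an interval, then
\[
\|\cJ v\|_{2,E}\le C\big(1+\min\{|E|^{1/(n+2)},|I'|^{1/2}\}\big)N.
\]

{\rm(iii)} A regular solution of $d\tilde v=(L\tilde v+F)dt+H\,dw$ with $\tilde v(t_-)=\tilde v(t_+)=0$ coincides with $v$.
\end{lemma}

\begin{proof}
The process $(1-\Pi)v$ is given by Duhamel's formula with zero initial value. On the range of $\Pi$ the operator $L$ is bounded, and
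\[
e^{-tL}\Pi v(t)-\int_{t_-}^te^{-sL}\Pi F\,ds=-\E\Big[\int_Ie^{-sL}\Pi F\,ds\,\Big|\,\cF_t\Big]
\]
is a square integrable martingale. Hence, for some $Z=\Pi Z$,
\begin{equation}\label{bsde}
d\Pi v=(L\Pi v+\Pi F)dt+Z\,dw,\qquad\Pi v(t_+)=0.
\end{equation}
This gives the equation in (i), with $\gamma=\Pi H-Z$. For (iii), apply Duhamel's formula to $(1-\Pi)\tilde v$ on $[t_-,t]$ and to $\Pi\tilde v$ on $[t,t_+]$. In the second formula, condition on $\cF_t$, which removes the stochastic integral.

We turn to the estimates. Up to a translation in $x$, $U(t)$ equals $\chi(-\Delta)$ with $|\chi(s)|\le e^{-|t||s-\beta|}$. It is a contraction on $L^2$. By Lemma \ref{TS}, with the integral split at $s=1/|t|$, its norm from $L^{p_0'}$ to $L^{p_0}$ is at most $C|t|^{-n/(n+1)}$. The same reasoning applies to $U(t)U(t')^*$. Interpolation yields
\[
\|U(t)\|_{L^{p'}\to L^p}\le C|t|^{-2/p},\qquad
\|U(t)U(t')^*\|_{L^{p'}\to L^p}\le C(|t|+|t'|)^{-2/p}.
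\]
By the Hardy--Littlewood--Sobolev inequality and the $TT^*$ argument, the maps
\[
F\mapsto U*F:\ L^{p'}_{t,x}\to L^p_{t,x}\cap L^\infty_tL^2_x,\qquad
h\mapsto U(\cdot)h:\ L^2_x\to L^p_{t,x}
\]
are bounded. So are the corresponding maps for $\Pi U$. By the Marcinkiewicz--Zygmund theorem they remain bounded on $L^2(\Omega)$-valued functions.

The first map controls the contribution of $F_1$. The second, with Minkowski's inequality, controls that of $F_2$. Conditional expectation does not increase the $L^2(\Omega)$-norm at any point $(t,x)$. For the stochastic integral, It\^o's isometry and Minkowski's inequality in $L^{p/2}$ bound the square of its $\|\cdot\|_p$-norm by
\[
\int_I\|U(\cdot-s)H(s)\|_p^2\,ds\le C\|H\|_2^2,
\]
and its $|\cdot|_0$-norm at each time is at most $\|H\|_2$. Therefore
\begin{equation}\label{str}
\|v\|_p+\|\Pi v\|_p+\sup_{t\in I}|v(t)|_0\le CN.
\end{equation}
The symmetric part $\Delta+\beta$ of $L$ is nonnegative on the range of $\Pi$. If $F_2=0$, It\^o's formula for $|\Pi v|_0^2$ and (\ref{bsde}) thus give $\|Z\|_2^2\le2\|F_1\|_{p'}\|\Pi v\|_p\le CN^2$. This completes (i).

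Finally write $v=v^l+v^h$, using a smooth compactly supported Fourier cutoff equal to $1$ on $\{|\xi|^2\le2\beta_0\}$. Since $\nabla v^l$ is the convolution of $v$ with a Schwartz function, it obeys the same bounds as $v$ in (\ref{str}). On the spectrum of $v^h$ we have $\beta-|\xi|^2\le-|\xi|^2/2$. It\^o's formula for $|v^h|_0^2$ gives
\[
\|\nabla v^h\|_2^2\le C\Big(\|F_1\|_{p'}\|v\|_p+\sup_t|v(t)|_0\int_I|F_2|_0\,dt+\|H\|_2^2\Big)\le CN^2.
\]
Now (ii) follows by applying H\"older's inequality to $v$ and $\nabla v^l$.
\end{proof}

For a function $\phi(t,x)$, let $\mu(\phi)$ be the smallest eigenvalue of $D^2\phi$, and put
\begin{align*}
\cA(\phi)&=|\nabla\phi|^2+\phi_t,\\
\cB(\phi)&=\phi_{tt}+4\ip{\nabla\phi}{\nabla\phi_t}+4D^2\phi(\nabla\phi,\nabla\phi)+4\mu(\phi)\cA(\phi).
\end{align*}
For $M\ge1$, let $\cW_M$ be the set of $\phi\in C^3(B_{1/M})$ with the following properties:
\begin{itemize}
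\item $\phi(0)=0$, $\cA(\phi)(0)\ge1/M$ and $\cB(\phi)(0)\ge1/M$;
\item the space-time derivatives of orders one and two at $0$, and those of order three on $B_{1/M}$, are bounded by $M$.
\end{itemize}

We can now state the Carleman-type estimate.

\begin{theorem}\label{carl}
Let $M\ge1$. For every sufficiently small $r>0$ there are $C$ and $\la_0$, depending only on $n,M,r$, with the following property. Let $\phi\in\cW_M$ be a polynomial of degree at most two, let $\la\ge\la_0$, and put
\[
\ell(y)=\la\phi(y/\la),\qquad\theta=e^\ell,\qquad I=[-3r\la,3r\la].
\]
Let $u\in L^2_\cF(\Omega;C(I;L^2(\R^n)))\cap L^2_\cF(I;H^1(\R^n))$ satisfy
\[
du-\Delta u\,dt=(f_1+f_2)\,dt+g\,dw,
\]
where $u,f_1,f_2,g$ are adapted and vanish outside a fixed compact subset of $B_{2r\la}$. Then, for every $E\subset I\times\R^n$ of finite measure,
\begin{equation}\label{C}
\|\theta u\|_p+\la^{-1/4}\|\theta\cJ u\|_2+(1+|E|)^{-1/(n+2)}\|\theta\cJ u\|_{2,E}\le CN,
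\end{equation}
where $N=\|\theta f_1\|_{p'}+\la^{1/4}\|\theta f_2\|_2+\|\theta g\|_2$.
\end{theorem}

\begin{proof}
We may suppose that $N<\infty$ and, after mollifying in $x$, that all the processes are regular. Put $\rho=\la^{1/2}$ and $\cA=\cA(\ell)$. For small $r$ we have on $B_{3r\la}$
\begin{equation}\label{wt}
\cA\ge\frac1{2M},\qquad\cB(\ell)\ge\frac1{2M\la},\qquad|\partial_y\ell|\le C,\qquad|\partial_y^2\ell|+|\partial_y\cA|\le\frac C\la.
\end{equation}

{\it Step 1.} We begin with the weighted identity, a version of the one in \cite{Z,TZ}. Let $u^\sharp$ be regular and compactly supported in $B_{3r\la}$, with $du^\sharp-\Delta u^\sharp dt=f^\sharp dt+g^\sharp dw$ and $\|f^\sharp\|_2<\infty$. Then $v=\theta u^\sharp$ satisfies
\[
dv=(Sv-Rv+\theta f^\sharp)dt+\theta g^\sharp dw,\qquad S=\Delta+\cA,\quad R=2\ip{\nabla\ell}{\nabla}+\Delta\ell.
\]
As $\Delta\ell$ is constant, integration by parts gives
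\[
2\int Sv\,Rv\,dx=-\int\big[4D^2\ell(\nabla v,\nabla v)+2\ip{\nabla\ell}{\nabla\cA}v^2\big]dx.
\]
Apply It\^o's formula to $\int(|\nabla v|^2-\cA v^2)dx$, which vanishes at both ends of $I$. We obtain
\begin{equation}\label{id}
\begin{split}
&\E\int\Big[2|Sv|^2+4D^2\ell(\nabla v,\nabla v)+\big(\cA_t+2\ip{\nabla\ell}{\nabla\cA}\big)v^2\Big]dy\\
&\qquad=-2\E\int\theta f^\sharp Sv\,dy+\cI(\theta g^\sharp),
\end{split}
\end{equation}
with the It\^o correction
\[
\cI(H)=\E\int(|\nabla H|^2-\cA H^2)\,dy.
\]
The number $\mu(\ell)$ is a constant of size $O(1/\la)$. Moreover,
\[
\int|\nabla v|^2dx=\int(\cA v^2-vSv)dx,\qquad
\cA_t+2\ip{\nabla\ell}{\nabla\cA}+4\mu(\ell)\cA=\cB(\ell).
\]
So the left side of (\ref{id}) is at least
\[
2\|Sv\|_2^2-C\la^{-1}\|v\|_2\|Sv\|_2+(2M\la)^{-1}\|v\|_2^2.
\]
Since also $\|\nabla v\|_2^2\le C\|v\|_2^2+\|Sv\|_2^2$, we get for large $\la$
\begin{equation}\label{L2}
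c_0\rho^{-2}\|\theta\cJ u^\sharp\|_2^2\le2\|\theta f^\sharp\|_2^2+\cI(\theta g^\sharp).
\end{equation}

{\it Step 2.} We remove $f_1$ and the stable part of $g$ by an adapted correction. Choose $\zeta\in C_0^\infty((-1,1)^{1+n})$ with $\sum_{j\in\mathbb Z^{1+n}}\zeta(\cdot-j)^2=1$, and $\tilde\zeta\in C_0^\infty((-2,2)^{1+n})$ equal to $1$ on $[-1,1]^{1+n}$. Put
\[
\zeta_j(y)=\zeta(y/\rho-j),\qquad\tilde\zeta_j(y)=\tilde\zeta(y/\rho-j),\qquad K_j=\rho\big(j+(-2,2)^{1+n}\big).
\]
Sums over $j$ run over the cubes $K_j$ which meet $B_{2r\la}$. For large $\la$, these cubes and their neighbors lie in a compact subset of $B_{3r\la}$.

Let $\ell_j$ be the affine Taylor polynomial of $\ell$ at $\rho j$. By (\ref{wt}), $|\ell-\ell_j|\le C$ on $K_j$, and $m_j=e^{\ell-\ell_j}\tilde\zeta_j$ satisfies $|\partial_y^\iota m_j|\le C_\iota\rho^{-|\iota|}$ for every multi-index $\iota$. Let $\cK_j$ and $\Pi_j$ correspond to $k=\nabla\ell_j$ and $\beta=\beta_j:=\cA(\rho j)$. Set
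\[
v_j=\cK_j(e^{\ell_j}\zeta_j^2f_1,\,e^{\ell_j}\zeta_j^2g),\qquad
N_j=\|\theta f_1\|_{p',K_j}+\|\theta g\|_{2,K_j}.
\]
Since $p'\le2$, we have $\sum N_j^2\le CN^2$. Lemma \ref{lin} supplies $\gamma_j=\Pi_j\gamma_j$, and gives
\begin{equation}\label{vj}
\|\gamma_j\|_2\le CN_j,\qquad\|\cJ v_j\|_{2,K_j}\le C\rho^{1/2}N_j.
\end{equation}
The process $u^\sharp=u-\sum\tilde\zeta_je^{-\ell_j}v_j$ satisfies the hypotheses of Step 1, with
\[
f^\sharp=f_2-\sum[\partial_t-\Delta,\tilde\zeta_j](e^{-\ell_j}v_j),\qquad
\theta g^\sharp=\sum m_j\gamma_j.
\]
After multiplication by $\theta$, the $j$-th commutator is supported in $K_j$ and bounded by $C\rho^{-1}|\cJ v_j|$. Hence
\begin{equation}\label{fs}
\|\theta f^\sharp\|_2^2\le C\rho^{-1}N^2.
\end{equation}

{\it Step 3.} We claim that $H=\theta g^\sharp$ satisfies
\begin{equation}\label{ito}
\cI(H)\le C\rho^{-1}N^2.
\end{equation}
Summing over all $i\in\mathbb Z^{1+n}$, we have $\sum_i|\nabla(\zeta_iH)|^2\ge|\nabla H|^2$. On the cubes $K_i$ which matter, $|\cA-\beta_i|\le C/\rho$. Plancherel's theorem therefore gives
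\begin{equation}\label{ims}
\cI(H)\le\sum_i\big\|(-\Delta-\beta_i)_+^{1/2}(\zeta_iH)\big\|_2^2+C\rho^{-1}\|H\|_2^2.
\end{equation}
Suppose that $K_i$ meets $K_j$. For each $t$ we can write
\[
\zeta_im_j(t,x)=\int e^{\sqrt{-1}\ip{x}{\xi'}}\hat m(t,\xi')\,d\xi',\qquad
|\hat m(t,\xi')|\le C\rho^n(1+\rho|\xi'|)^{-n-2}.
\]
The spectrum of $e^{\sqrt{-1}\ip{x}{\xi'}}\gamma_j$ lies in $\{|\xi|\le\beta_j^{1/2}+|\xi'|\}$. On this set $|\xi|^2-\beta_i\le C\rho^{-1}(1+\rho|\xi'|)^2$. By Minkowski's inequality,
\[
\big\|(-\Delta-\beta_i)_+^{1/2}(\zeta_im_j\gamma_j)\big\|_2\le C\rho^{-1/2}\|\gamma_j\|_2.
\]
Each cube meets a bounded number of others, so (\ref{ito}) follows from (\ref{ims}) and (\ref{vj}). Inserting (\ref{fs}) and (\ref{ito}) into (\ref{L2}), and using (\ref{vj}) for $u-u^\sharp$, we find
\begin{equation}\label{mid}
\|\theta\cJ u\|_2\le C\rho^{1/2}N.
\end{equation}
This bounds the second term in (\ref{C}).

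{\it Step 4.} By Lemma \ref{lin}(iii), $\tilde v_j=e^{\ell_j}\zeta_j^2u$ equals $\cK_j(F_1+F_2,e^{\ell_j}\zeta_j^2g)$, where
\[
F_1=e^{\ell_j}\zeta_j^2f_1,\qquad F_2=e^{\ell_j}\big(\zeta_j^2f_2+[\partial_t-\Delta,\zeta_j^2]u\big).
\]
The norm of these data in Lemma \ref{lin} is at most $C\tilde N_j$, with
\[
\tilde N_j=N_j+\rho^{1/2}\|\theta f_2\|_{2,K_j}+\rho^{-1/2}\|\theta\cJ u\|_{2,K_j}.
\]
By (\ref{mid}), $\sum\tilde N_j^2\le CN^2$. Lemma \ref{lin}(ii) gives
\[
\|\tilde v_j\|_p+(1+|E|)^{-1/(n+2)}\|\cJ\tilde v_j\|_{2,E}\le C\tilde N_j.
\]
The sum $u=\sum e^{-\ell_j}\tilde v_j$ has bounded overlap and $p\ge2$, so the other two bounds in (\ref{C}) follow.
\end{proof}

\section{A local estimate and proof of Theorem \ref{t3}}\label{s3}

We need the following result of Wolff.

\begin{lemma}[{\cite[Lemma 1]{W}}]\label{wolff}
Let $\nu$ be a nonzero finite positive measure on $\R^d$ with compact support, and put $d\nu_k=e^{\ip{k}{y}}d\nu$. For every closed ball $B\subset\R^d$ there are points $k_j\in B$ and pairwise disjoint convex bodies $E_j$ such that
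\[
\nu_{k_j}(E_j)\ge\tfrac12\nu_{k_j}(\R^d),\qquad\sum_j|E_j|^{-1}\ge C(d)^{-1}|B|.
\]
\end{lemma}

Given a function $\ell$, a point $y_0=(t_0,x_0)$ and numbers $\delta,\la>0$, define
\begin{equation}\label{resc}
\begin{split}
\phi(s,X)&=\la^{-1}\big[\ell(t_0+\delta s,\,x_0+\sqrt{\la\delta}\,X)-\ell(y_0)\big],\\
D(\sigma)&=\big\{(t_0+\delta s,\,x_0+\sqrt{\la\delta}\,X)\mid(s,X)\in B_\sigma\big\}.
\end{split}
\end{equation}
Note that
\begin{equation}\label{hom}
\cA(\phi)(0)=\frac\delta\la\,\cA(\ell)(y_0),\qquad\cB(\phi)(0)=\frac{\delta^2}\la\,\cB(\ell)(y_0).
\end{equation}

\begin{proposition}\label{loc}
Let $M\ge1$. For every sufficiently small $r\in(0,1/(3M))$ there are positive numbers $\eps,\eta,\la_0$, depending only on $n,M,r$, with the following property. Suppose that $\la\ge\la_0$, $\phi\in\cW_M$, $D(3r)\Subset Q$, and
\[
\|V_0\|_{L^{n+2}(D(3r))}\le\eps,\qquad V_1\sqrt\delta\le\eps.
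\]
Then every solution of (\ref{eq}) satisfies
\begin{equation}\label{max}
\|e^\ell z\|_{2,D(r/2)}\le e^{-\eta\la}\|e^\ell z\|_{2,D(3r)}.
\end{equation}
\end{proposition}

\begin{proof}
By a translation and a parabolic dilation we arrange that $y_0=0$ and $\delta=\la$. Then $D(\sigma)=B_{\sigma\la}$ and $V_1\le\eps\la^{-1/2}$. We also take $\ell(0)=0$, and we set $V_0=0$ outside $B_{3r\la}$.

{\it Step 1.} Let $\xi\in C_0^2(B_{3r\la})$ and $v=\xi z$. The Gagliardo--Nirenberg inequality, applied to $(\E v^2)^{1/2}$, gives
\begin{equation}\label{GN}
\|v\|_p\le C\big(\sup_t|v(t)|_0+\|\nabla v\|_2\big)<\infty.
\end{equation}
Hence $\ip{a}{\nabla z}+bz$ has locally finite $\|\cdot\|_{p'}$-norm, and $cz$ has locally finite $\|\cdot\|_2$-norm. The energy identity for $v$ is thus justified by mollification in $x$. It yields
\[
\sup_t|v(t)|_0^2+\|\nabla v\|_2^2\le C\,\E\int(|\xi\xi_t|+|\nabla\xi|^2)z^2dy+C\|(V_0+V_1)v\|_2^2.
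\]
For small $\eps$, the term $\|V_0v\|_2\le\eps\|v\|_p$ is absorbed by (\ref{GN}). Take $\xi$ to be $e^\ell$ times a cutoff equal to $1$ on $B_{2r\la}$. Since $|\partial_y\ell|\le C$, we obtain
\begin{equation}\label{cacc}
\|e^\ell\cJ z\|_{2,B_{2r\la}}\le C\|e^\ell z\|_{2,B_{3r\la}}.
\end{equation}

{\it Step 2.} We bend the weight so that it is smaller where the cutoff acts. This plays the role of the Holmgren transform in \cite{Z}. Let $\bar\phi$ be the quadratic Taylor polynomial of $\phi$ at $0$. For $k\in\R^{1+n}$ put
\[
\phi_k(y)=\bar\phi(y)-\kappa|y|^2+\ip{k}{y},\qquad
\theta_k(y)=e^{\la\phi_k(y/\la)}=\theta_0(y)e^{\ip{k}{y}}.
\]
Fix $\kappa=\kappa(n,M)>0$ so that $\phi_k\in\cW_{2M}$ for $|k|\le\kappa$. Let $r$ be so small that Theorem \ref{carl} applies with $2M$, and that $|\phi-\bar\phi|\le\kappa r^2/20$ on $B_{3r}$. For $|k|\le\kappa r/60$ we then have
\begin{equation}\label{gap}
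\phi_k-\phi\ge-\tfrac7{20}\kappa r^2\ \text{ on }B_{r/2},\qquad
\phi_k-\phi\le-\tfrac{18}{20}\kappa r^2\ \text{ on }B_{3r}\setminus B_r.
\end{equation}

Let $\chi\in C_0^\infty(B_{2r\la})$ be a dilate of a fixed cutoff, equal to $1$ on $B_{r\la}$. Put $u=\chi z$. By (\ref{maj}) we may split $a=a_0+a_1$ and $b=b_0+b_1$ into adapted parts with $|a_i|\le V_i$ and $|b_i|\le2V_i^2$. Then $u$ satisfies the equation of Theorem \ref{carl} with
\[
f_1=\ip{a_0}{\nabla u}+b_0u+f_0,\qquad f_2=\ip{a_1}{\nabla u}+b_1u,\qquad g=cu,
\]
where $f_0=(\chi_t-\Delta\chi-\ip{a}{\nabla\chi})z-2\ip{\nabla\chi}{\nabla z}$. Let $N(k)$ be the quantity $N$ in that theorem for the weight $\theta_k$. It is finite by Step 1. H\"older's inequality and (\ref{C}) give
\begin{equation}\label{easy}
\|\theta_kb_0u\|_{p'}+\la^{1/4}\|\theta_kf_2\|_2+\|\theta_kg\|_2\le C\eps N(k).
\end{equation}

{\it Step 3.} It remains to absorb $\ip{a_0}{\nabla u}$. Consider the measure
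\[
d\nu=\big(\theta_0V_0(\E|\nabla u|^2)^{1/2}\big)^{p'}dy.
\]
If $\nu=0$, take $k=0$. Otherwise apply Lemma \ref{wolff} with the ball of radius $p'\kappa r/60$ about the origin. The sets $E_j$ are disjoint, so $\sum_j\int_{E_j}V_0^{n+2}\le\eps^{n+2}$. On the other hand $\sum_j|E_j|^{-1}\ge c_0$, with $c_0$ independent of $\la$. Thus one of these sets, $E=E_j$, satisfies
\[
(1+|E|)\int_EV_0^{n+2}dy\le C\eps^{n+2}.
\]
Take $k=k_j/p'$. By H\"older's inequality and (\ref{C}),
\[
\|\theta_kV_0\nabla u\|_{p'}\le2\|\theta_kV_0\nabla u\|_{p',E}
\le2\|V_0\|_{L^{n+2}(E)}\|\theta_k\nabla u\|_{2,E}\le C\eps N(k).
\]
Together with (\ref{easy}), this gives $N(k)\le2\|\theta_kf_0\|_{p'}$ for small $\eps$.

The function $f_0$ is supported in $B_{2r\la}\setminus B_{r\la}$ and is bounded by $C(1+V_0)|\cJ z|$. Also $\|1+V_0\|_{L^{n+2}(B_{2r\la})}\le C\la$. Hence (\ref{C}) yields
\[
\|\theta_ku\|_2\le C\la^{5/4}\|\theta_k\cJ z\|_{2,B_{2r\la}\setminus B_{r\la}}.
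\]
By (\ref{gap}) and (\ref{cacc}), we obtain (\ref{max}) with $\eta=\kappa r^2/2$ when $\la$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $G_1$ be the largest open subset of $G$ such that $z=0$ in $(0,T)\times G_1$ almost surely. Suppose that $G_1\ne G$. Since $G$ is connected, there is a ball $\{|x-\bar x|<d\}\subset G_1$ whose boundary contains a point $x_0\in G\setminus G_1$. Put
\[
\psi(x)=\exp\big(2-2|x-\bar x|^2/d^2\big)-1,\qquad\ell=\la\psi,\qquad\delta=1/\la.
\]
For every $t_0$, the function in (\ref{resc}) is $\phi(s,X)=\psi(x_0+X)$. With $e=(x_0-\bar x)/d$ we have
\[
\nabla\phi(0)=-4e/d,\qquad D^2\phi(0)=(16\,e\otimes e-4\,\mathrm{Id})/d^2.
\]
Hence $\phi\in\cW_M$ for some $M$, which we take so large that $\{|x-x_0|\le1/M\}\subset G$. Fix $r,\eps,\eta$ as in Proposition \ref{loc}. Choose $r'\in(0,r/4]$ such that $\psi\ge-\eta/2$ for $|x-x_0|\le r'$.

Let $I'\subset(0,T)$ be a compact interval. The measure of $D(3r)$ tends to $0$ as $\la\to\infty$, so for large $\la$ the proposition applies to all $t_0\in I'$. Since $\psi\le0$ on the support of $z$, it gives
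\[
\E\int_{|t-t_0|<r'/\la}\int_{|x-x_0|<r'}z^2\,dxdt\le Ce^{-\eta\la}.
\]
Cover $I'$ by $O(\la)$ such time intervals and let $\la\to\infty$. As $r'$ does not depend on $I'$, we get $x_0\in G_1$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s4}

After a translation, which at worst doubles $K$, we have $\Gamma_\vartheta\subset G$. We proceed in four steps.

\smallskip
{\it Step 1.} We construct $\varphi\in C^3(\R^n\setminus\{0\})$, homogeneous of some degree $\alpha\in(1,2)$ and positive somewhere, such that $\Sigma=\{x\ne0\mid\varphi(x)\ge0\}$ is contained in $\Gamma_\vartheta$ and
\begin{equation}\label{pc}
D^2\varphi(\nabla\varphi,\nabla\varphi)+\mu(\varphi)|\nabla\varphi|^2>0,\qquad
|\nabla\varphi|^2+\mu(\varphi)\varphi>0\qquad\text{on }\Sigma.
\end{equation}
These conditions go back to \cite{LS}. We use the family of weights of \cite{WW}, with slightly different parameters. Let $m=2.47$. Let $f\in C^\infty([-1,1])$ equal $h^m-0.65^m$ for $h\ge0.6$ and be negative for $h\le0.6$. Put $\varphi(x)=|x|^\alpha f(x_1/|x|)$. Then $\Sigma\subset\Gamma_\vartheta$. By homogeneity and compactness, it suffices to check (\ref{pc}) for $\alpha=2$, $|x|=1$ and $h=x_1\in[0.65,1]$.

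Let $e$ be the first coordinate vector, and put
\[
e'=e-hx,\qquad s=\frac f{hf'},\qquad\sigma=h^{-2}-1,\qquad d=1-4s\le1.
\]
Differentiation gives
\[
\frac{\nabla\varphi}{hf'}=2sx+\frac{e'}h,\qquad
\frac{D^2\varphi}{hf'}=(2s-1)\,\mathrm{Id}+\frac{e\otimes e+(m-2)\,e'\otimes e'}{h^2}.
\]
Thus $\mu(\varphi)\ge(2s-1)hf'$. The two expressions in (\ref{pc}) are therefore at least $(hf')^3P_1$ and $(hf')^2P_2$, where
\begin{align*}
P_1&=2(2s-1)(4s^2+\sigma)+(2s+\sigma)^2+(m-2)\sigma^2\\
&=(m-1)\sigma^2-2d\sigma-\tfrac14d(1-d)^2,\\
P_2&=6s^2-s+\sigma.
\end{align*}
If $d<0$, then $s>1/4$ and both are positive.

For $0\le d\le1$, the quantity
\[
1+\sigma=0.65^{-2}\big(1-\tfrac m4(1-d)\big)^{2/m}
\]
is a concave function of $d$. Since $0.65^{-2}>2.366$ and $0.3825^{2/m}>0.459$, the inequality
\begin{equation}\label{chord}
(m-1)\sigma>2d+\tfrac18(1-d)
\end{equation}
holds at $d=0$ and $d=1$, and hence on $[0,1]$. Using $m-1<3/2$, we deduce
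\begin{align*}
(m-1)P_1&=\big((m-1)\sigma-d\big)^2-d^2-\tfrac{m-1}4d(1-d)^2\\
&>\tfrac1{64}(1-d)(24d^2-9d+1)\ge0.
\end{align*}
Clearly $P_2>0$ when $s>1/6$. When $s\le1/6$ we have $d\ge1/3$, and (\ref{chord}) gives $\sigma>4/9>s$. This proves (\ref{pc}).

\smallskip
{\it Step 2.} For parameters $\tau,\la_1\ge1$ and a small $\gamma>0$, put
\[
\ell(t,x)=\tau t^2\varphi(x)-\gamma|x|^2,\qquad
\cG=\big\{(t,x)\mid0<t\le1,\ \tau t^2\varphi(x)\ge\tfrac\gamma2|x|^2+\la_1\big\}.
\]
As in \cite{WW}, the term $-\gamma|x|^2$ makes a preliminary decay estimate unnecessary. To each $y=(t,x)\in\cG$ we attach the numbers
\[
L=\tau t^2|x|^{\alpha-2},\qquad\Lambda=L^2|x|^2+\ell_t,\qquad\delta=(L+1/t)^{-1},\qquad\la=\Lambda\delta.
\]
Let $\phi_y$ and $D_y(\cdot)$ be given by (\ref{resc}) with center $y$. We show that $\phi_y\in\cW_M$, with $M$ independent of $y$, $\tau$ and $\la_1$. The constants in this step depend only on $\varphi$ and $\vartheta$.

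Since $t\ell_t=2\tau t^2\varphi$, on $\cG$ we have
\begin{equation}\label{G1}
\gamma|x|^2+2\la_1\le t\ell_t\le CL|x|^2.
\end{equation}
In particular $\gamma\le CL$, and $c_0t\ell_t/\delta\le\Lambda\le CL|x|^2/\delta$. Therefore
\begin{equation}\label{G2}
\la\ge c_0\la_1,\qquad\delta\le t\le1,\qquad L\delta\le1,\qquad\la\delta\le C|x|^2.
\end{equation}

By (\ref{pc}), $\nabla\varphi\ne0$ on $\Sigma$. For $\gamma\le1/8$, (\ref{G1}) then gives
\[
\cA(\ell)\ge c_0L^2|x|^2-4\gamma^2|x|^2+\ell_t\ge c_0\Lambda.
\]
Next, by (\ref{pc}) and (\ref{G1}),
\begin{align*}
\cB(\tau t^2\varphi)&=2\tau\varphi+8\tau^2t^3\big[|\nabla\varphi|^2+\mu(\varphi)\varphi\big]\\
&\quad+4\tau^3t^6\big[D^2\varphi(\nabla\varphi,\nabla\varphi)+\mu(\varphi)|\nabla\varphi|^2\big]\\
&\ge\ell_t/t+c_0L^2|x|^2(1/t+L)\ge c_0\Lambda/\delta.
\end{align*}
Euler's identity $\ip{x}{\nabla\ell_t}=\alpha\ell_t$ shows that
\[
|\cB(\ell)-\cB(\tau t^2\varphi)|\le C\gamma\big[(L+\gamma)^2|x|^2+\ell_t\big]\le C\gamma\Lambda.
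\]
We fix $\gamma$ so small that $\cB(\ell)\ge c_0\Lambda/\delta$ on $\cG$. By (\ref{hom}), $\cA(\phi_y)(0)\ge c_0$ and $\cB(\phi_y)(0)\ge c_0$.

We now bound the derivatives. Consider the region $|t'-t|\le t/2$, $|x'-x|\le|x|/2$. There, a derivative of $\ell$ of order $i$ in time and $j\ge1$ in space, with $i+j\le3$, is bounded by $CLt^{-i}|x|^{2-j}$. The corresponding derivative of $\phi_y$ carries the extra factor $\delta^i(\la\delta)^{j/2}/\la$. For $j=1$ it is bounded by $CL|x|/\sqrt\Lambda\le C$. For $j\ge2$ it is bounded by $CL\delta\le C$, in view of (\ref{G2}). For the pure time derivatives we have
\[
\partial_s\phi_y(0)=\frac{\ell_t}\Lambda\in[0,1],\qquad
\partial_s^2\phi_y(0)=\frac\delta t\,\frac{\ell_t}\Lambda\in[0,1],\qquad\partial_s^3\phi_y=0.
\]
Finally, $\mathrm{dist}(x,\R^n\setminus\Gamma_\vartheta)\ge c_0|x|$ on $\Sigma$. By (\ref{G2}) we can thus fix $M$ such that, for all $y\in\cG$, the set $D_y(1/M)$ lies in the region above and
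\begin{equation}\label{unif}
\phi_y\in\cW_M,\qquad D_y(1/M)\Subset(0,2)\times\Gamma_\vartheta.
\end{equation}

Let $3r<1/M$ and $y'\in D_y(3r)\cap\cG$. The values of $L$, $|x|$ and $\delta$ at $y'$ are comparable to those at $y$. The bounds on $\phi_y$ give $|\ell_t(y')-\ell_t(y)|\le Cr\Lambda(y)$. For small $r$ it follows that $\Lambda(y')\ge c_0\Lambda(y)$. So, in the coordinates $(s,X)$ attached to $y$, the set $D_{y'}(r/2)$ contains a ball of radius $c_0r$ about $y'$. Consequently,
\begin{equation}\label{cov}
D_y(3r)\cap\cG\ \text{ is covered by at most $C$ sets }D_{y'}(r/2),\quad y'\in\cG.
\end{equation}
Fix such an $r$ for which Proposition \ref{loc} holds, and let $\eps,\eta,\la_0$ be the constants it provides.

\smallskip
{\it Step 3.} Choose $T_0>0$ such that $KT_0\le\gamma$, $V_1\sqrt{T_0}\le\eps$, and $\|V_0\|_{L^{n+2}(I'\times G)}\le\eps$ for every interval $I'\subset[0,T]$ of length at most $T_0$. It is enough to prove that $z$ vanishes on such an interval whenever it vanishes at the right endpoint. Indeed, $z$ is continuous in time, so finitely many repetitions exhaust $[0,T]$.

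A time translation and a parabolic dilation turn the interval into $[0,1]$ and preserve $\Gamma_\vartheta$. We may therefore assume that $z(1)=0$ and
\[
\|V_0\|_{L^{n+2}((0,1)\times G)}\le\eps,\qquad V_1\le\eps,\qquad
J:=\E\int_0^1\!\!\int_Ge^{-\gamma|x|^2}z^2\,dxdt<\infty.
\]
Redefine $z$, $a$, $b$, $c$ and $V_0$ to be zero for $1<t\le2$. Then $z$ is an adapted solution on $(0,2)\times G$.

\smallskip
{\it Step 4.} Put
\[
Y=\sup_{y\in\cG}\ \E\int_{D_y(r/2)}e^{2\ell}z^2\,dxdt.
\]
This is finite for each $\tau$, because $\alpha<2$ implies $2\ell\le C(\tau)-\gamma|x|^2$. At points outside $\cG$ with $0<t\le1$ we have $2\ell\le2\la_1-\gamma|x|^2$.

Take $\la_1$ so large that $\la\ge\la_0$ on $\cG$. By (\ref{G2}) and (\ref{unif}), Proposition \ref{loc} applies at every $y\in\cG$. Together with (\ref{cov}), it gives
\[
Y\le e^{-2c_0\eta\la_1}\big(CY+e^{2\la_1}J\big).
\]
Fix $\la_1$, independent of $\tau$, such that also $Ce^{-2c_0\eta\la_1}\le1/2$. Then $Y\le2e^{2\la_1}J$ for all $\tau$.

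Let $\mathcal C$ be a compact subset of $(0,1]\times\{\varphi>0\}$. For large $\tau$ it lies in $\cG$. On $\mathcal C$, the quantities $\ell$, $\la$ and $1/\delta$ are all comparable to $\tau$, with constants depending on $\mathcal C$. Hence $\mathcal C$ is covered by $O(\tau)$ of the sets $D_y(r/2)$, and
\[
\E\int_{\mathcal C}z^2\,dxdt\le C\tau e^{-c_0\tau}Y\longrightarrow0\qquad(\tau\to\infty).
\]
Thus $z=0$ in $(0,1)\times\{\varphi>0\}$ almost surely. By Theorem \ref{t3}, $z=0$ in $(0,1)\times G$ almost surely, and Theorem \ref{t1} is proved.\qed

\begin{remark}\rm
The shape of the cone entered only through Step 1. Theorem \ref{t1} holds for every open cone, circular or not, which admits a function $\varphi$ with the properties listed there. In the plane, the inequalities in (\ref{pc}) are examined numerically in \cite{R} for openings down to about $95^\circ$.
\end{remark}

\section{Proof of Theorem \ref{t2}}\label{s5}

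We cancel the solution by a lattice of concentrated sinks, whose cost in $L^q$ is small because $q<n+2$. Concentrated sources were used for elliptic counterexamples in \cite{KN,KT2}. It suffices to find $z$ and $0\le V\in L^q(Q)$ with
\begin{equation}\label{ineq}
|z_t-\Delta z|\le V|\nabla z|+V^2|z|\qquad\text{a.e.},
\end{equation}
since (\ref{ineq}) can be written as (\ref{eq}) with $c=0$, $|a|\le V$ and $|b|\le V^2$. Let $\Phi(t,x)$ be the heat kernel, extended by zero for $t\le0$. Let $\mathbb B$ be the closed unit ball of $\R^n$, and put $\cZ=[-1,1]\times\mathbb B$.

\smallskip
{\it Step 1.} We construct one sink. Fix $c_1>0$ such that $e^{s\Delta}1_{\mathbb B}\ge c_1$ on $\mathbb B$ for $0<s\le2$, and put $g_0=4/c_1$. For $N\ge1$ let
\[
g(t,x)=g_0e^{N\max\{t,0\}}1_\cZ(t,x),\qquad\Theta=\Phi*g,
\]
where the convolution is in space-time. Given a large number $M$, choose $N$ so that $\int g\,dxdt=M$. Then $N\le C\log M$ and $|\Theta|+|\nabla\Theta|\le CM^2$.

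We claim that there is $\eps_0\in(0,1)$, independent of $M$, with the following property. If $\|W-1\|_{C^2(\cZ)}\le\eps_0$, then $u=W-\Theta$ satisfies
\begin{equation}\label{sink}
g\le V|\nabla u|+V^2|u|\ \text{ a.e. on }\cZ,\quad\text{for some $V$ with }\|V\|_{L^q(\cZ)}\le C\log M.
\end{equation}
On $[0,1]\times\mathbb B$ we have
\[
\Theta\ge c_1g_0\big(1+(e^{Nt}-1)/N\big)\ge\max\{4,\,c_1g/N\}.
\]
Hence $|u|\ge\Theta/2$ there, and $V=C\sqrt N$ will do.

On $[-1,0]\times\mathbb B$, the function $\Theta=g_0\int_0^{t+1}e^{s\Delta}1_{\mathbb B}\,ds$ does not depend on $M$. For $t>-1$ it satisfies $0<\Theta_t<g_0$, and it is radial with negative radial derivative for $x\ne0$. So the continuous map $(1-\Theta,-\nabla\Theta)$ has exactly one zero $(t_*,0)$, and $t_*\in(-1,0)$. Near this point $\Theta$ is smooth, and at this point $D^2\Theta=n^{-1}(\Theta_t-g_0)\,\mathrm{Id}$. The zero is therefore nondegenerate.

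For small $\eps_0$, the map $(u,\nabla u)$ is then a diffeomorphism on a fixed neighborhood of $(t_*,0)$, with Jacobian bounded away from zero. On the rest of $[-1,0]\times\mathbb B$ this map is bounded away from zero. Take $V=C(|u|+|\nabla u|^2)^{-1/2}$ with $C$ large. The inequality in (\ref{sink}) holds because $g=g_0$. The norm of $V$ in $L^q$ is bounded, because $(|s|+|\xi|^2)^{-q/2}$ is locally integrable on $\R\times\R^n$ for $q<n+2$. This proves the claim.

\smallskip
{\it Step 2.} We show that there is $\kappa_0=\kappa_0(n,q)$ such that the following holds for small $\delta>0$. If $\int e^{2\delta|x|}|z_0|\,dx\le1$, then (\ref{ineq}) has a solution on $[0,\delta]\times\R^n$ with $z(0)=z_0$ and
\begin{equation}\label{one}
\int V^q\,dxdt\le\delta,\qquad\int e^{\delta|x|}|z(\delta)|\,dx\le\delta,\qquad
|\cJ(z-e^{t\Delta}z_0)|\le\delta^{-\kappa_0}.
\end{equation}

Below, $\nu$ is a sufficiently large constant depending only on $n$. Put
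\[
\eps=\delta^{4\nu+8},\qquad r=\eps^\kappa,\qquad M=(\eps/r)^n,
\]
where $\kappa\ge3$ satisfies $\kappa(n+2-q)\ge n+4$. Let $h=e^{t\Delta}z_0$. For $\delta/4\le t\le\delta$, the function $h$ and its space-time derivatives up to order two are bounded by $C\delta^{-n/2-2}e^{-2\delta|x|}$.

Enumerate $\eps\mathbb Z^n$ as $\{x_j\}$, and put $h_j=h(\delta/2,x_j)$ and $\mathcal N=\{j\mid|h_j|\ge\eps\}$. Then $|h_j|\le\eps^{-1}$, and $\#\mathcal N\le\eps^{-1}\sum|h_j|\le\eps^{-n-2}$. Define
\[
z(t,x)=h(t,x)-\sum_{j\in\mathcal N}h_j\,\Theta\Big(\frac{t-\delta/2}{r^2},\frac{x-x_j}r\Big).
\]
The last bound in (\ref{one}) follows from $|\cJ\Theta|\le CM^2$.

The function $z$ solves the heat equation outside the disjoint cylinders
\[
\cZ_j=\{|t-\delta/2|\le r^2,\ |x-x_j|\le r\},\qquad j\in\mathcal N,
\]
and there we set $V=0$. Rescale $\cZ_j$ to $\cZ$ and divide by $h_j$. Then $z$ becomes $W-\Theta$, where $W$ solves the heat equation. The other sinks lie at distance at least $\eps/r-2$, so
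\[
\|W-1\|_{C^2(\cZ)}\le C\eps^{-2}\big(r+\eps^{-n-2}Me^{-c_0\eps^2/r^2}\big)\le\eps_0.
\]
Scaling (\ref{sink}) back, we obtain (\ref{ineq}) with
\[
\int V^q\,dxdt\le\eps^{-n-2}r^{n+2-q}(C\log M)^q\le\delta.
\]

For the remaining bound, observe that
\[
z(\delta)=\int\Phi(\delta/2,\cdot-x')\,h(\delta/2,x')\,dx'
-\sum_{j\in\mathcal N}\eps^nh_j\int\Phi(\delta-s,\cdot-x')\,d\pi_j(s,x'),
\]
where $\pi_j$ is a probability measure on $\cZ_j$. We estimate this in $L^1(e^{\delta|x|}dx)$. In that norm, $\Phi(\delta-s,\cdot-x')$ and its first derivatives in $(s,x')$ are bounded by $C\delta^{-1}e^{\delta|x'|}$ for $0\le s\le3\delta/4$.

Replace each $\pi_j$ by the point mass at $(\delta/2,x_j)$, and the first integral by its Riemann sum over $\eps\mathbb Z^n$. The error is at most $\delta^{-\nu}\eps$. Only the terms with $j\notin\mathcal N$ then remain. For these,
\[
|h_j|\le\eps^{1/4}|h_j|^{3/4}\le C\eps^{1/4}\delta^{-n/2-2}e^{-3\delta|x_j|/2},
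\]
so they contribute at most $\delta^{-\nu}\eps^{1/4}=\delta^2$. This proves (\ref{one}).

\smallskip
{\it Step 3.} Let $\delta_k=2^{-k}$ for $k\ge k_0$, with $k_0$ large. Start from a small positive multiple of $e^{-|x|^2}$, and apply Step 2 on consecutive intervals of lengths $\delta_k$. This is possible because (\ref{ineq}) is homogeneous in $z$ and $2\delta_{k+1}=\delta_k$. At the beginning of the $k$-th interval,
\[
\int e^{2\delta_k|x|}|z|\,dx\le m_k:=\prod_{k_0\le i<k}\delta_i.
\]
The series $\sum m_k\delta_k^{-\kappa_0}$ converges. By (\ref{one}) and the maximum principle, $z$ and $\nabla z$ are bounded.

On the $k$-th interval, $z(t)$ is the sum of a function with $L^1$-norm at most $m_k$ and a function bounded by $m_k\delta_k^{-\kappa_0}$. Hence $z(t)\to0$ in $L^2_{loc}(\R^n)$ as $t$ tends to $T'=\sum\delta_k$, and we set $z(T')=0$. Finally $\int V^q\,dxdt\le\sum\delta_k<\infty$. Since $q\ge2$, the right side of (\ref{ineq}) is locally integrable up to $t=T'$, so the equation holds on the whole interval. A parabolic dilation takes $T'$ to $T$, and Theorem \ref{t2} follows.\qed

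\end{document}
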